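\documentclass[10pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\newcommand{\uT}{\underline{T}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uJ}{\underline{J}}
\newcommand{\uk}{\underline{k}}
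\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\perm}{perm}

\begin{document}

\title[Projective modules over Tambara functors]{Freeness of projective modules over Tambara functors is decided by inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective modules over a field or a local ring are free. Tambara functors are the commutative rings of equivariant algebra, and both statements can fail for them. For every finite group $G$, we determine the $G$-Tambara fields over which all projective modules are free, answering a question of Chan. The answer depends only on the characteristic, a decomposition group, and an inertia group. We deduce it from a classification of the finitely generated projective modules over the Henselization of an arbitrary Tambara functor at a prime of its top level. The classification also yields an equivariant form of Kaplansky's theorem. Finally, we show that the elementary abelian $p$-groups are the only groups for which finitely generated projective modules are always locally free in characteristic $p$.
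\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Theorems}

Every vector space has a basis. Nakayama's lemma lifts this fact to finitely generated projective modules over local rings, and Kaplansky \cite{Kap58} showed that finite generation is unnecessary. These results allow us to think of projective modules as vector bundles.

This paper concerns the corresponding statements for Tambara functors \cite{Tam93}. Let $G$ be a finite group. A $G$-Tambara functor $\uT$ consists of a commutative ring $\uT(X)$ for each finite $G$-set $X$, connected by restrictions, transfers, and norms. A $\uT$-module is \emph{free} if it is a direct sum of the modules $\uT\{X\}$ which represent evaluation at finite $G$-sets. A \emph{Tambara field} is a nonzero Tambara functor with no nonzero proper ideals \cite{Nak12}.

Chan and Wisdom \cite[Theorem E]{CW25} gave sufficient conditions for the finitely generated projective modules over a Tambara field to be free. Their conditions cover constant Tambara fields of characteristic $p$ for cyclic $p$-groups. Chan \cite[Theorem C]{Cha26} then showed that freeness lifts from the residue field to any local, multiplicatively cohomological Tambara functor. He left open whether projective modules over a general Tambara field are free, and proposed enlarging the class of Tambara fields for which they are \cite[Section 1]{Cha26}.

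Some hypothesis is visibly needed: the sign representation of $C_2$ gives a projective module over the constant functor $\underline{\mathbb Q}$ which is not free. The real problem is to find the exact condition, and we do so for all finite groups.

Let $\uk$ be a Tambara field. The ring $\uk(G/e)$ is a product of fields permuted transitively by $G$. Choose one of them, say $L$, and let $p\geq 0$ be its characteristic. The \emph{decomposition group} $Z\leq G$ is the stabilizer of this factor, and the \emph{inertia group} $I$ is the kernel of the action of $Z$ on $L$. We call a finite $I$-set \emph{$Z$-stable} if its isomorphism class is unchanged when the action is twisted by conjugation by any element of $Z$.

\begin{thmx}[Theorem \ref{Thm:Fields}]\label{Thmx:Fields}
Let $G$ be a finite group and $\uk$ a $G$-Tambara field. The following are equivalent:
\begin{enumerate}[(a)]
\item Every finitely generated projective $\uk$-module is free.
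\item Every flat $\uk$-module is free.
\item $I$ is a $p$-group, and every $Z$-stable finite $I$-set is the restriction of a $G$-set.
\end{enumerate}
\end{thmx}

For abelian $G$, condition (c) says that $I$ is a $p$-group and a direct factor of $G$. In particular, it can fail for cyclic $p$-groups in characteristic $p$. For $G=C_{p^n}$ it fails whenever $e<I<G$.

Theorem \ref{Thmx:Fields} follows from a result about arbitrary Tambara functors. To a prime ideal $\fp$ of $\uT(G/G)$ we attach a \emph{defect group} $D\leq G$, a field $L$ of characteristic $p\geq0$, and subgroups $I\trianglelefteq Z$ of the Weyl group $N_G(D)/D$ (Definition \ref{Def:Inertia}). For a Tambara field, $D$ is trivial and these are the data above. Each $\uT$-module $\uM$ has a \emph{fiber}
\[ F(\uM)=L\otimes_{\uT(G/D)}\uM(G/D), \]
which is an $L$-vector space with a semilinear action of $Z$. The fiber of $\uT\{X\}$ is the permutation module $L[X^D]$. Summands of permutation modules are called \emph{$p$-permutation modules}.

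\begin{thmx}[Theorem \ref{Thm:Classification} and Proposition \ref{Prop:ISets}]\label{Thmx:Classification}
Let $\uT$ be a $G$-Tambara functor and $\fp$ a prime ideal of $\uT(G/G)$.
\begin{enumerate}[(a)]
\item A finitely generated projective module over the localization $\uT_\fp$ is determined up to isomorphism by its fiber.
\item Over the Henselization of $\uT$ at $\fp$, taking fibers is a bijection from isomorphism classes of finitely generated projective modules to isomorphism classes of semilinear $p$-permutation modules for $Z$.
\item If $I$ is a $p$-group, the latter correspond bijectively to isomorphism classes of $Z$-stable finite $I$-sets, and $L[X^D]$ corresponds to $X^D$.
\end{enumerate}
\end{thmx}

\begin{remark}
Two instances of this correspondence are classical. Projective modules over a constant functor correspond to summands of permutation modules, by work of Yoshida \cite{Yos83}. Projective Mackey functors over a complete $p$-local ring are parametrized by $p$-permutation modules for Weyl groups, by work of Th\'evenaz and Webb \cite{TW95}. Theorem \ref{Thmx:Classification} makes no finiteness or cohomological assumption on $\uT$. The role of such assumptions is taken over by the norms, which supply elementary symmetric functions at every level.
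\end{remark}

We next obtain a version of Kaplansky's theorem. When $\uT(G/G)$ is a local ring, the defect group of its maximal ideal is trivial, so that $I\trianglelefteq Z\leq G$.

\begin{thmx}[Corollary \ref{Cor:Local}]\label{Thmx:Local}
Let $\uT$ be a $G$-Tambara functor such that $\uT(G/G)$ is a local ring. If the groups attached to its maximal ideal satisfy condition \textup{(c)} of Theorem \ref{Thmx:Fields}, then every projective $\uT$-module is free. The converse holds if $\uT(G/G)$ is Henselian.
\end{thmx}

The hypothesis includes the local, multiplicatively cohomological Tambara functors of \cite{Cha26} (Remark \ref{Rmk:Chan}). The converse is false without the Henselian assumption (Example \ref{Ex:Eisenstein}).

Finally, we identify the groups for which the classical picture holds without exception.

\begin{corx}[Theorem \ref{Thm:Elementary}]\label{Corx:Elementary}
Let $G$ be a finite group and $p$ a prime. The following are equivalent:
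\begin{enumerate}[(a)]
\item $G$ is an elementary abelian $p$-group.
\item If $\uT$ is a $G$-Tambara functor with $p$ nilpotent in $\uT(G/G)$, then every finitely generated projective $\uT$-module is locally free on $\Spec\uT(G/G)$.
\item Every projective module over every $G$-Tambara field of characteristic $p$ is free.
\end{enumerate}
\end{corx}

\subsection{Outline}

In Section \ref{Sec:Tambara}, we review Tambara functors and their modules, and we record the properties of elementary symmetric functions that we need.

In Section \ref{Sec:Inertia}, we define defect and inertia groups. The main result is Theorem \ref{Thm:Fiber}, which describes the reduction of a Tambara functor at a prime up to nilpotents and purely inseparable extensions.

In Section \ref{Sec:Semilinear}, we study semilinear $p$-permutation modules. We show that they are insensitive to Frobenius twists, and we classify them when the inertia group is a $p$-group.

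In Section \ref{Sec:Classification}, we combine these results to prove Theorem \ref{Thmx:Classification}. In Section \ref{Sec:Freeness}, we deduce Theorems \ref{Thmx:Fields} and \ref{Thmx:Local} and Corollary \ref{Corx:Elementary}.

In Appendix \ref{App:Table}, we work out Theorem \ref{Thmx:Fields} for some groups of small order.

\subsection{Conventions}

\begin{enumerate}[(1)]
\item $G$ is a finite group, $e$ is the trivial group, and all sets with a group action are finite.
\item Green functors are commutative.
\item The characteristic $p$ of a field may be zero. In that case a \emph{$p$-group} is a trivial group, and the $p$-part $n_p$ of a positive integer $n$ is $1$.
\item $\kappa(\fp)$ is the residue field at a prime ideal $\fp$.
\item $e_j$ is the $j$-th elementary symmetric polynomial.
\end{enumerate}

\section{Tambara Functors and Their Modules}\label{Sec:Tambara}

\subsection{Green and Tambara functors}

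A \emph{Green functor} $\uR$ assigns a commutative ring $\uR(X)$ to each $G$-set $X$ and turns disjoint unions into products. A map $f\colon X\to Y$ induces a ring homomorphism $\res_f\colon\uR(Y)\to\uR(X)$ and an $\uR(Y)$-linear transfer $\tr_f\colon\uR(X)\to\uR(Y)$. These are functorial, and transfers commute with restrictions along pullback squares. Each $\uR(X)$ is an algebra over $\uR(G/G)$, and we use the same letter for an element of $\uR(G/G)$ and its restrictions.

A \emph{Tambara functor} \cite{Tam93} is a Green functor $\uT$ with multiplicative norms $\nm_f\colon\uT(X)\to\uT(Y)$. Norms are functorial, commute with restrictions along pullback squares, and satisfy a distributive law with transfers. The norm along a fold map is multiplication. We need only one case of the distributive law:
\begin{equation}\label{Eq:NormZero}
\nm_f(0)=0\quad\text{if $f$ is surjective.}
\end{equation}
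Since $\nm_f(1)=1$, it follows that $\uT(G/e)\neq0$ whenever $\uT(G/G)\neq0$.

\begin{theorem}[{\cite[Theorem 4.32]{Nak12}}]\label{Thm:Nakaoka}
A nonzero Tambara functor $\uk$ is a Tambara field if and only if all restrictions $\uk(G/H)\to\uk(G/e)$ are injective and $\uk(G/e)$ has no nonzero proper $G$-invariant ideals.
\end{theorem}

\begin{example}\label{Ex:AllOccur}
If $G$ acts on a commutative ring $B$, then $\FP(B)(X)=\Map_G(X,B)$ is a Tambara functor. Given $I\trianglelefteq Z\leq G$, let $L$ be a field on which $Z$ acts with kernel $I$. Such fields exist in every characteristic, since $Z/I$ can permute the variables of a rational function field. By Theorem \ref{Thm:Nakaoka}, $\FP(\Map_Z(G,L))$ is a Tambara field. Its decomposition group is $Z$ and its inertia group is $I$.
\end{example}

\subsection{Modules}\label{SS:Modules}

We recall some standard facts about modules over a Green functor $\uR$; see \cite{Lew81, Bou97}. The module $\uR\{X\}$ is given by $\uR\{X\}(U)=\uR(X\times U)$, and it satisfies $\Hom_{\uR}(\uR\{X\},\uM)\cong\uM(X)$. Hence
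\[ \Hom_{\uR}(\uR\{X\},\uR\{Y\})\cong\uR(Y\times X). \]
The composite of $f\in\uR(Y\times X)$ and $g\in\uR(X\times U)$ is
\begin{equation}\label{Eq:Composition}
f\circ g=\tr_{13}(\res_{12}f\cdot\res_{23}g),
\end{equation}
where the subscripts name the projections from $Y\times X\times U$. The identity is the transfer of $1$ along the diagonal. We write $\proj(\uR)$ for the category of finitely generated projective modules, which is the idempotent completion of the category of the modules $\uR\{X\}$.

Put $\Omega=\coprod_{H\leq G}G/H$ and $E_{\uR}=\End_{\uR}(\uR\{\Omega\})$. Since $\uR\{\Omega\}$ is a finitely generated projective generator, $\uM\mapsto\uM(\Omega)$ is an equivalence from $\uR$-modules to right $E_{\uR}$-modules. Exchanging the factors of $\Omega\times\Omega$ identifies right and left $E_{\uR}$-modules. With this identification,
\[ (\uN\boxtimes_{\uR}\uM)(G/G)\cong\uN(\Omega)\otimes_{E_{\uR}}\uM(\Omega), \]
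because both sides preserve colimits in $\uN$ and are naturally $\uM(X)$ when $\uN=\uR\{X\}$. So if $\uM$ is \emph{flat}, meaning that $-\boxtimes_{\uR}\uM$ is exact, then $\uM(\Omega)$ is a flat $E_{\uR}$-module. The theory of semiperfect and perfect rings therefore applies in the following form.

\begin{theorem}[{\cite[27.6, 27.11, and 28.4]{AF92}}]\label{Thm:Semiperfect}
Suppose that $\uR\{\Omega\}$ is a finite direct sum of modules $\uP_a$ with local endomorphism rings.
\begin{enumerate}[(a)]
\item Every projective $\uR$-module is a direct sum of copies of the $\uP_a$.
\item If the Jacobson radical of $E_{\uR}$ is nilpotent, then every flat $\uR$-module is projective.
\end{enumerate}
\end{theorem}

Endomorphism rings of free modules need not be finite over $\uR(G/G)$. The next lemma is our substitute for finiteness.

\begin{lemma}\label{Lem:LocallyFinite}
Suppose that every $\uR(Y)$ is integral over $\uR(G/G)$. Then any finite subset of $\End_{\uR}(\uR\{X\})$ lies in an $\uR(G/G)$-subalgebra which is finitely generated as a module.
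\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r\in\uR(X\times X)$. For $K\leq G$, let $B_K\subseteq\uR(G/K)$ be the $\uR(G/G)$-subalgebra generated by the elements $\res_\varphi u_i$, where $\varphi$ runs over the maps $G/K\to X\times X$. By integrality, $B_K$ is a finitely generated module. Restriction along any map $G/K'\to G/K$ carries $B_K$ into $B_{K'}$. Put
\[ \uR'(Y)=\sum_{K\leq G}\ \sum_{\psi\colon G/K\to Y}\tr_\psi(B_K). \]
This is closed under transfers. The pullback formula shows that it is closed under restrictions, and linearity of transfers then shows that it is closed under products. It also contains $1$. By \eqref{Eq:Composition}, $\uR'(X\times X)$ is a subalgebra under composition. It is a finitely generated module and contains the $u_i$.
\end{proof}

\subsection{Symmetric functions}

Fix a Tambara functor $\uT$.

\begin{definition}
Let $f\colon X\to Y$ be a map of $G$-sets and $j\geq0$. Let $C_j$ be the $G$-set of pairs $(y,S)$, where $S$ is a $j$-element subset of $f^{-1}(y)$. Let $C_j'$ be the $G$-set of triples $(y,S,x)$ with $(y,S)\in C_j$ and $x\in S$. We define
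\[ \sigma_j^f=\tr_{C_j\to Y}\circ\nm_{C_j'\to C_j}\circ\res_{C_j'\to X}\colon\uT(X)\to\uT(Y). \]
When $Y=G/G$, we simply write $\sigma_j$.
\end{definition}

The operations $\sigma_j^f$ commute with pullback along any map $Y'\to Y$. We have $\sigma_0^f=1$, and $\sigma^f_j(0)=0$ for $j\geq1$ by \eqref{Eq:NormZero}. By convention, $\sigma^f_{-1}=0$.

Suppose that $X=X'\sqcup Y$, and that $f$ is $f'$ on the first summand and the identity on the second. Sorting the subsets $S$ according to whether they meet the second summand gives
\begin{equation}\label{Eq:Recursion}
\sigma_j^f(u',v)=\sigma_j^{f'}(u')+v\,\sigma_{j-1}^{f'}(u').
\end{equation}

The integrality statement below is known; compare \cite{CMQSV24}. We include a proof because we need the explicit polynomial.

\begin{lemma}\label{Lem:CH}
Let $X$ be a $G$-set with $n\geq1$ elements. Every $u\in\uT(X)$ satisfies
\[ \sum_{j=0}^n(-1)^j\sigma_j(u)\,u^{n-j}=0. \]
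In particular, $\uT(X)$ is integral over $\uT(G/G)$.
\end{lemma}

\begin{proof}
The pullback of $X\to G/G$ along itself is the projection $X\times X\to X$, and the diagonal splits off. By \eqref{Eq:Recursion}, the restriction of $\sigma_j(u)$ to $X$ is $\tau_j+u\tau_{j-1}$, where $\tau_j$ is the $j$-th symmetric function for the complement of the diagonal. That complement has fibers of size $n-1$, so $\tau_n=0$. The sum telescopes to $(-1)^n\tau_n$.
\end{proof}

\section{Defect and Inertia}\label{Sec:Inertia}

Throughout this section, $\uT$ is a Tambara functor, $A=\uT(G/G)$, and $\fp$ is a prime ideal of $A$.

\subsection{Defect groups}

The following is a version for Tambara functors of Th\'evenaz's defect theory for maximal ideals of Green functors \cite{The91}. We say that a $G$-set $X$ \emph{supports} $\fp$ if the kernel of $A\to\uT(X)$ is contained in $\fp$.

\begin{lemma}\label{Lem:Support}
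Suppose that $Y$ supports $\fp$.
\begin{enumerate}[(a)]
\item Every element of the kernel of $\uT(X)\to\uT(X\times Y)$ is nilpotent modulo $\fp\uT(X)$.
\item If $X$ also supports $\fp$, then so does $X\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n=|X|\geq1$. Suppose that $u\in\uT(X)$ restricts to zero on $X\times Y$. For $j\geq1$, the restriction of $\sigma_j(u)$ to $Y$ is a symmetric function of $0$, and so it vanishes. Hence $\sigma_j(u)\in\fp$, and Lemma \ref{Lem:CH} gives $u^n\in\fp\uT(X)$. This proves (a).

For (b), suppose that $b\in A$ restricts to zero on $X\times Y$, and let $u$ be its restriction to $X$. By Lemma \ref{Lem:CH}, the element $\sum_j(-1)^j\sigma_j(u)b^{n-j}$ of $A$ restricts to zero on $X$, so it lies in $\fp$. It is congruent to $b^n$ modulo $\fp$, and therefore $b\in\fp$.
\end{proof}

\begin{proposition}\label{Prop:Defect}
There is a subgroup $D\leq G$, unique up to conjugacy, such that a $G$-set $X$ supports $\fp$ if and only if $X^D\neq\emptyset$.
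\end{proposition}

\begin{proof}
Since $\fp$ is prime, a $G$-set supports $\fp$ if and only if one of its orbits does. Choose $D$ of least order such that $G/D$ supports $\fp$. If $X^D\neq\emptyset$, then $G/D$ maps to $X$, so $X$ supports $\fp$. Conversely, if $X$ supports $\fp$, then some orbit of $X\times G/D$ does too, by Lemma \ref{Lem:Support}(b). By minimality this orbit is isomorphic to $G/D$, so $X^D\neq\emptyset$. Two subgroups with this property are each conjugate into the other.
\end{proof}

\begin{notation}\label{Not:Pure}
Fix $D$ as in Proposition \ref{Prop:Defect} and put $W=N_G(D)/D$. We identify $\xi\in X^D$ with the map $G/D\to X$ that sends $eD$ to $\xi$. In particular, $W=(G/D)^D$ acts on $\uT(G/D)$ by $w\cdot y=\res_w y$, and $\res_{w\xi}u=w\cdot\res_\xi u$.

For each $K\leq G$ with $(G/K)^D=\emptyset$, some element of $A\setminus\fp$ restricts to zero on $G/K$. Let $a\in A\setminus\fp$ be the product of one such element for each $K$. We call the multiples of $a$ in $\uT(G/D)$ \emph{pure}.
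\end{notation}

\begin{lemma}\label{Lem:Pure}
Let $y\in\uT(G/D)$ be pure and let $\xi,\eta\in X^D$. Then
\[ \res_\eta\sigma_j^\xi(y)=e_j\big(w\cdot y\ :\ w\in W,\ w\xi=\eta\big). \]
\end{lemma}

\begin{proof}
The pullback of $\xi\colon G/D\to X$ along $\eta$ has one orbit $G/D$ for each $w\in W$ with $w\xi=\eta$. On this orbit, $y$ restricts to $w\cdot y$. All other orbits have stabilizers of order less than $|D|$, so $y$ restricts to zero on them. Now apply \eqref{Eq:Recursion} repeatedly.
\end{proof}

\subsection{Decomposition and inertia groups}

The ring $\uT(G/D)$ is integral over $A$, and $G/D$ supports $\fp$. Hence some prime of $\uT(G/D)$ lies over $\fp$. The primes over $\fp$ are the maximal ideals of $\uT(G/D)_\fp$. The Chinese remainder theorem, followed by clearing denominators and multiplying by $a$, gives the following.

\begin{lemma}\label{Lem:CRT}
Let $\fq_1,\dots,\fq_r$ be distinct primes of $\uT(G/D)$ over $\fp$, and let $\lambda_i\in\kappa(\fq_i)$. There are a pure element $y$ and a nonzero $s\in\kappa(\fp)$ such that $y$ has image $s\lambda_i$ in $\kappa(\fq_i)$ for every $i$.
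\end{lemma}

\begin{proposition}\label{Prop:Transitive}
The group $W$ acts transitively on the primes of $\uT(G/D)$ over $\fp$.
\end{proposition}

\begin{proof}
Suppose that $\fq$ and $\fq'$ lie in different orbits. Choose a pure $y\in\fq$ which lies in no $W$-translate of $\fq'$. By Lemma \ref{Lem:Pure} with $X=G/G$, the element $\sigma_{|W|}(y)\in A$ restricts to $\prod_{w\in W}w\cdot y$. This product lies in $\fq$ but not in $\fq'$. That is impossible, as both primes lie over $\fp$.
\end{proof}

\begin{definition}\label{Def:Inertia}
We call $D$ the \emph{defect group} of $\fp$. Choose a prime $\fq$ of $\uT(G/D)$ over $\fp$, put $L=\kappa(\fq)$, and let $p$ be the characteristic of $L$. The \emph{decomposition group} $Z\leq W$ is the stabilizer of $\fq$. The \emph{inertia group} $I$ is the kernel of the action of $Z$ on $L$.
\end{definition}

By Propositions \ref{Prop:Defect} and \ref{Prop:Transitive}, these data are unique up to conjugacy. The field $L$ is algebraic over $\kappa(\fp)$, and $Z$ fixes $\kappa(\fp)$ pointwise.

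\begin{example}
The primes of the Burnside ring are the kernels of the maps $X\mapsto|X^H|\bmod p$. For such a prime, $D$ is the smallest normal subgroup of $H$ whose quotient is a $p$-group. The field $L$ is a prime field, and $I=Z=W$.
\end{example}

\subsection{The reduction at a prime}

We treat localizations and Henselizations simultaneously.

\begin{definition}
Let $A'$ be a local $A$-algebra whose maximal ideal $\fm$ lies over $\fp$ and whose residue field is $\kappa(\fp)$. We call the Green functor $\uR=\uT\otimes_AA'$ a \emph{local model} of $\uT$ at $\fp$. We say that $\uR$ is \emph{Henselian} if $A'$ is.
\end{definition}

The main examples are $A'=A_\fp$, which gives the localization $\uT_\fp$, and the Henselization of $A_\fp$. We do not need norms on $\uR$.

Fix a local model $\uR$. Each $\uR(X)$ is integral over $A'$, and
\[ \uR(X)/\fm\uR(X)=\uT(X)\otimes_A\kappa(\fp). \]
So the maximal ideals of $\uR(X)$ correspond to the primes of $\uT(X)$ over $\fp$. The element $a$ is a unit in $A'$, so $\uR(X)=0$ whenever $X^D=\emptyset$. Let $\pi\colon\uR(G/D)\to L$ be the $Z$-equivariant surjection given by $\fq$, and define
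\[ \ev\colon\uR(X)\to\Map_Z(X^D,L),\qquad \ev(u)(\xi)=\pi(\res_\xi u). \]
This ring homomorphism commutes with restrictions. For $f\colon X\to Y$, the pullback formula and the vanishing of $\uR$ on orbits with smaller stabilizers give
\begin{equation}\label{Eq:EvTransfer}
\ev(\tr_fu)(\eta)=\sum_{\xi\in X^D,\ f(\xi)=\eta}\ev(u)(\xi).
\end{equation}

\begin{notation}
Let $\uJ(X)$ be the kernel of $\ev$. Put $q=|Z|_p$, and let $L_0=\{\lambda^q:\lambda\in L\}$. This is a subfield of $L$, and $\lambda\mapsto\lambda^q$ is a $Z$-equivariant isomorphism $L\cong L_0$.
\end{notation}

\begin{theorem}\label{Thm:Fiber}
Let $X$ be a $G$-set.
\begin{enumerate}[(a)]
\item Every element of $\uJ(X)$ is nilpotent modulo $\fm\uR(X)$.
\item The image of $\ev$ is a $\kappa(\fp)$-subalgebra of $\Map_Z(X^D,L)$ which contains $\Map_Z(X^D,L_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), it suffices to show that $u\in\uJ(X)$ lies in every maximal ideal of $\uR(X)$. By Lemma \ref{Lem:Support}(a), every prime of $\uT(X)$ over $\fp$ contains the kernel of the integral map $\uT(X)\to\uT(X\times G/D)$. It is therefore contracted from a prime of the target. So every maximal ideal of $\uR(X)$ is contracted from
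\[ \uR(X\times G/D)=\prod_{\xi\in X^D}\uR(G/D). \]
By Proposition \ref{Prop:Transitive}, it is the kernel of a map $v\mapsto\pi(w\cdot\res_\xi v)=\ev(v)(w\xi)$ for some $w$ and $\xi$. It thus contains $u$.

For (b), the image is an $A'$-subalgebra, and $A'$ acts through $\kappa(\fp)$. Let $\xi\in X^D$ have stabilizer $Z_\xi$ in $Z$. An element of $L_0$ fixed by $Z_\xi$ has the form $\lambda^q$ with $\lambda\in L$ fixed by $Z_\xi$. It suffices to produce the equivariant function which is supported on $Z\xi$ and has the value $\lambda^q$ at $\xi$.

By Lemma \ref{Lem:CRT}, there are a pure $y$ and a nonzero $s\in\kappa(\fp)$ such that $\pi(y)=s\lambda$ and $\pi(w\cdot y)=0$ for all $w\in W\setminus Z$. Put $j=|Z_\xi|_p$. By Lemma \ref{Lem:Pure}, the function $\ev(\sigma_j^\xi(y))$ vanishes outside $Z\xi$, and its value at $\xi$ is
\[ e_j\big(z(s\lambda):z\in Z_\xi\big)=\binom{|Z_\xi|}{j}s^j\lambda^j. \]
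The binomial coefficient is nonzero in $L$, by Lucas's theorem when $p>0$. Divide by $\binom{|Z_\xi|}{j}s^j$ and raise the result to the power $q/j$.
\end{proof}

\section{Semilinear Permutation Modules}\label{Sec:Semilinear}

In this section, $Z$ is any finite group acting on a field $L$ of characteristic $p\geq0$, with kernel $I$.

\subsection{Frobenius twists}

A \emph{semilinear module} is a module over the skew group ring $L\rtimes Z$ which has finite dimension over $L$. Such modules satisfy the Krull--Schmidt theorem, and their endomorphism rings are finite-dimensional algebras over the fixed field $L^Z$. A $Z$-set $S$ gives a permutation module $L[S]$, and
\[ \Hom_{L\rtimes Z}(L[S],L[S'])=\Map_Z(S'\times S,L), \]
with composition given by matrix multiplication. Let $\perm(L,Z)$ be the category of summands of permutation modules. We call its objects \emph{$p$-permutation modules}, as in the linear case \cite{Bro85}. Up to isomorphism it has finitely many indecomposable objects.

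\begin{lemma}\label{Lem:Frobenius}
Let $L_0\subseteq L$ be a $Z$-invariant subfield which is $Z$-equivariantly isomorphic to $L$. Then $L\otimes_{L_0}-$ induces a bijection between the isomorphism classes of indecomposable objects of $\perm(L_0,Z)$ and those of $\perm(L,Z)$.
\end{lemma}

\begin{proof}
The isomorphism $L_0\cong L$ gives an equivalence of the two categories which takes $L_0[S]$ to $L[S]$. So these two modules have the same number of indecomposable summands, counted with multiplicity. On the other hand, $L\otimes_{L_0}L_0[S]=L[S]$, and extension of scalars kills no nonzero module. It must therefore take each indecomposable summand of $L_0[S]$ to an indecomposable module. Every indecomposable summand of $L[S]$ arises in this way, by the Krull--Schmidt theorem. Thus we have a surjection between two finite sets of the same size.
\end{proof}

\subsection{Restriction to the inertia group}

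The subgroup $I$ acts linearly on every semilinear module.

\begin{lemma}\label{Lem:Descent}
Two semilinear modules are isomorphic if they are isomorphic as modules over the group algebra $LI$.
\end{lemma}

\begin{proof}
The group $Z/I$ acts faithfully on $L$, so Galois descent gives $L[Z/I]\cong L^{\oplus[Z:I]}$. For any semilinear module $V$, it follows that
\[ (L\rtimes Z)\otimes_{LI}V\cong L[Z/I]\otimes_LV\cong V^{\oplus[Z:I]}. \]
The Krull--Schmidt theorem finishes the proof.
\end{proof}

For $P\leq I$, let $S_P$ be the disjoint union of the $I$-sets $I/P'$, where $P'$ runs over representatives for the $I$-conjugacy classes of $Z$-conjugates of $P$. The $Z$-stable $I$-sets are exactly the disjoint unions of sets of the form $S_P$.

\begin{proposition}\label{Prop:ISets}
Suppose that $I$ is a $p$-group. For each $V\in\perm(L,Z)$ there is an $I$-set $S(V)$, unique up to isomorphism, with $V\cong L[S(V)]$ over $LI$. The assignment $V\mapsto S(V)$ is a bijection from isomorphism classes of $p$-permutation modules to isomorphism classes of $Z$-stable $I$-sets.
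\end{proposition}

\begin{proof}
The algebra $LI$ is local. So each $L[I/P]$ is an indecomposable $LI$-module, and it determines $P$ up to conjugacy as its vertex \cite{Bro85}. By the Krull--Schmidt theorem, $S(V)$ exists and is unique. An element $z\in Z$ identifies the $LI$-module $V$ with its twist by the automorphisms of $L$ and $I$ which $z$ induces. Twisting by an automorphism of $L$ does not change a permutation module, so $S(V)$ is $Z$-stable. Injectivity follows from Lemma \ref{Lem:Descent}.

It remains to realize $S_P$. Put $N=N_Z(P)$, $\bar N=N/P$, and $\bar I=N_I(P)/P$. Then $\bar I$ is a normal $p$-subgroup of $\bar N$, and it is the kernel of the action of $\bar N$ on $L$. In $\Lambda=L\rtimes\bar N$, the elements $i-1$ with $i\in\bar I$ generate a nilpotent ideal $\mathfrak a$. The quotient $L\rtimes(\bar N/\bar I)$ is a matrix algebra whose simple module is $L$. Lifting an idempotent, we obtain a summand $U$ of $\Lambda=L[\bar N]$ with $U/\mathfrak aU\cong L$. Over the local ring $L\bar I$, the module $U$ is projective with one-dimensional coinvariants, so it is free of rank one.

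Regard $U$ as a semilinear module for $N$, and let $V$ be the module induced from it to $Z$. Then $V$ is a summand of $L[Z/P]$. By the double coset formula, its restriction to $I$ is
\[ \bigoplus_{z\in Z/IN}L[I/zPz^{-1}]=L[S_P].\qedhere \]
\end{proof}

\section{Classification of Projective Modules}\label{Sec:Classification}

We return to the setting of Section \ref{Sec:Inertia}, with a fixed local model $\uR$ of $\uT$ at $\fp$.

\subsection{The fiber functor}

For an $\uR$-module $\uM$, put
\[ F(\uM)=L\otimes_{\uR(G/D)}\uM(G/D), \]
with the diagonal action of $Z$. For a module extended from $\uT$, this is the fiber of the introduction. Since $\uR\{X\}(G/D)=\prod_{X^D}\uR(G/D)$, we have $F(\uR\{X\})=L[X^D]$. By \eqref{Eq:Composition} and \eqref{Eq:EvTransfer}, a morphism $f\in\uR(Y\times X)$ acts on fibers by the matrix $\ev(f)\in\Map_Z(Y^D\times X^D,L)$.

We factor $F$ through an intermediate category. Let $\overline{\cP}$ be the idempotent completion of the category whose objects are $G$-sets and whose morphisms from $X$ to $Y$ are the matrices in $\ev(\uR(Y\times X))$. Then $F$ is a composite
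\[ \proj(\uR)\xrightarrow{\ \rho\ }\overline{\cP}\xrightarrow{\ \iota\ }\perm(L,Z), \]
where $\rho$ is full and $\iota$ is faithful. We study the two functors in turn.

\subsection{Lifting from the reduction}

The next result plays the role of Nakayama's lemma. Chan proved a form of that lemma for multiplicatively cohomological Tambara functors \cite[Theorem B]{Cha26}, and used it in a similar way.

\begin{proposition}\label{Prop:Nakayama}
An endomorphism of $\uM\in\proj(\uR)$ is invertible if its image under $\rho$ is the identity.
\end{proposition}

\begin{proof}
After adding the identity of a complement, we may assume that $\uM=\uR\{X\}$. Put $E=\End_{\uR}(\uR\{X\})$, and write the endomorphism as $1-u$ with $u\in\uJ(X\times X)$.

By \eqref{Eq:Composition}, the $n$-fold composite $u^n$ is a transfer from $X^{n+1}$ of a product of $n$ restrictions of $u$. On an orbit $G/K$ of $X^{n+1}$, the factors belong to the finite set
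\[ \{\res_\varphi u\ :\ \varphi\colon G/K\to X\times X\}\subseteq\uJ(G/K), \]
which does not depend on $n$. By Theorem \ref{Thm:Fiber}(a), this set generates an ideal which is nilpotent modulo $\fm\uR(G/K)$. There are finitely many subgroups $K$, and transfers are $A'$-linear. Hence $u^n\in\fm E$ for large $n$.

By Lemma \ref{Lem:LocallyFinite}, we have $u^n\in\fm E'$ for some subalgebra $E'\subseteq E$ which is finite over $A'$. The ideal $\fm E'$ lies in the Jacobson radical of $E'$. So $1-u^n$ is invertible, and then so is $1-u$.
\end{proof}

\begin{corollary}\label{Cor:Rho}
The functor $\rho$ reflects isomorphisms and is injective on isomorphism classes. If $\uR$ is Henselian, then $\rho$ is essentially surjective.
\end{corollary}

\begin{proof}
Since $\rho$ is full, a pair of inverse isomorphisms between $\rho\uM$ and $\rho\uN$ lifts to a pair of maps between $\uM$ and $\uN$. For any such lifts, both composites are invertible by Proposition \ref{Prop:Nakayama}. This proves the first sentence.

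Now let $\varepsilon\in\ev(\uR(X\times X))$ be an idempotent matrix, and lift it to an endomorphism $x$ of $\uR\{X\}$. By Lemma \ref{Lem:LocallyFinite}, $x$ is integral over $A'$, so $A'[x]$ is a finite commutative $A'$-algebra. If $A'$ is Henselian, this algebra is a finite product of local rings, and every idempotent of every quotient ring lifts to it. In particular, $\varepsilon$ lifts to an idempotent.
\end{proof}

\subsection{Removing inseparability}

The functor $\iota$ need not be full, since the fields in the image of $\ev$ can be smaller than the fixed fields of $L$. Theorem \ref{Thm:Fiber}(b) bounds the discrepancy by a Frobenius twist, and this suffices.

\begin{proposition}\label{Prop:Iota}
Every object of $\overline{\cP}$ is a finite direct sum of objects with local endomorphism rings. The functor $\iota$ is a bijection on isomorphism classes. It preserves indecomposable objects, and it reflects isomorphisms between them.
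\end{proposition}

\begin{proof}
Let $K\leq Z$ have preimage $\tilde K$ in $N_G(D)$. Then $Z/K$ is an orbit of $(G/\tilde K)^D$. So $\perm(L_0,Z)$ is the idempotent completion of its full subcategory on the modules $L_0[X^D]$. By Theorem \ref{Thm:Fiber}(b), extension of scalars factors as
\[ \perm(L_0,Z)\xrightarrow{\ \alpha\ }\overline{\cP}\xrightarrow{\ \iota\ }\perm(L,Z). \]
Let $U_1,\dots,U_r$ represent the indecomposable objects of $\perm(L_0,Z)$. By Lemma \ref{Lem:Frobenius}, the modules $\iota\alpha U_i$ represent those of $\perm(L,Z)$, without repetition.

The ring $\End(\alpha U_i)$ is a $\kappa(\fp)$-subalgebra of the local ring $\End(\iota\alpha U_i)$. The latter is finite-dimensional over $L^Z$, which is algebraic over $\kappa(\fp)$. So the inverse of any of its units is a polynomial in that unit with coefficients in $\kappa(\fp)$. An element of $\End(\alpha U_i)$ is therefore invertible as soon as its image is. In particular, $\End(\alpha U_i)$ is local.

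Every $G$-set, regarded as an object of $\overline{\cP}$, lies in the image of $\alpha$, and so it is a finite sum of the objects $\alpha U_i$. By the Krull--Schmidt theorem, the same holds for each of its summands. Thus the $\alpha U_i$ represent the indecomposable objects of $\overline{\cP}$, and they have pairwise non-isomorphic indecomposable images under $\iota$. All the assertions follow.
\end{proof}

Corollary \ref{Cor:Rho} and Proposition \ref{Prop:Iota} together give the classification.

\begin{theorem}\label{Thm:Classification}
Let $\uR$ be a local model of $\uT$ at $\fp$. The functor
\[ F\colon\proj(\uR)\to\perm(L,Z) \]
is injective on isomorphism classes. If $\uR$ is Henselian, it is bijective on isomorphism classes.
\end{theorem}

\begin{corollary}\label{Cor:NearPrime}
Let $\uM$ be a finitely generated projective $\uT$-module. The following are equivalent:
\begin{enumerate}[(a)]
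\item There is $s\in A\setminus\fp$ such that $\uM[1/s]$ is a free $\uT[1/s]$-module.
\item There is a $G$-set $X$ such that $F(\uM)\cong L[X^D]$ as $LI$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
A finitely generated free module is free on a single $G$-set, so (a) implies (b). If (b) holds, then $\uM_\fp\cong\uT_\fp\{X\}$ by Lemma \ref{Lem:Descent} and Theorem \ref{Thm:Classification}. Homomorphisms between finitely generated projective modules commute with localization. So this isomorphism and its inverse are defined after inverting a single element $s\notin\fp$.
\end{proof}

We say that $\uM$ is \emph{locally free} if these conditions hold at every prime of $A$.

\section{Freeness}\label{Sec:Freeness}

\begin{definition}
The prime $\fp$ is \emph{extensible} if $I$ is a $p$-group and every $Z$-stable $I$-set is isomorphic to $X^D$ for some $G$-set $X$.
\end{definition}

When $D$ is trivial, this is condition (c) of Theorem \ref{Thmx:Fields}.

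\subsection{Sufficiency}

\begin{theorem}\label{Thm:Sufficiency}
If $\fp$ is extensible, then every projective module over every local model $\uR$ of $\uT$ at $\fp$ is free.
\end{theorem}

\begin{proof}
Let $V$ be an indecomposable $p$-permutation module. By hypothesis and Proposition \ref{Prop:ISets}, there is a $G$-set $X_V$ with $F(\uR\{X_V\})\cong V$. The object $\rho(\uR\{X_V\})$ is indecomposable, so its endomorphism ring is local by Proposition \ref{Prop:Iota}. Since $\rho$ reflects isomorphisms, $\End_{\uR}(\uR\{X_V\})$ is local as well.

Decompose $F(\uR\{\Omega\})$ into indecomposable modules $V$. By Theorem \ref{Thm:Classification}, $\uR\{\Omega\}$ is isomorphic to the corresponding sum of the modules $\uR\{X_V\}$. By Theorem \ref{Thm:Semiperfect}(a), every projective module is a direct sum of these free modules.
\end{proof}

\begin{example}
Let $G$ be a $p$-group and let $\uT$ be the complex representation ring functor. Let $\fp$ be the ideal of virtual representations whose dimension is divisible by $p$. Then $\uT_\fp=\uT\otimes\mathbb Z_{(p)}$, the defect group is trivial, and $I=Z=G$. So every projective module over $\uT\otimes\mathbb Z_{(p)}$ is free. This functor is not cohomological when $G\neq e$.
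\end{example}

\subsection{Necessity}

The first half of extensibility is necessary over every local model.

\begin{proposition}\label{Prop:pGroup}
If $I$ is not a $p$-group, then every local model $\uR$ of $\uT$ at $\fp$ has a finitely generated projective module which is not free.
\end{proposition}

\begin{proof}
Choose a subgroup $C\leq I$ of prime order $\ell\neq p$. For a semilinear module $V$, put
\[ \delta(V)=\ell\dim_LV^C-\dim_LV. \]
This is additive, and $\delta(L[S])=(\ell-1)|S^C|\geq0$ for every $Z$-set $S$.

The group $C$ acts on the $G$-set $G/D$ by right translation, and hence on $\uR\{G/D\}$. Since $\ell$ is a unit in $A'$, averaging over $C$ is an idempotent endomorphism. Its kernel $\uM$ is projective, and
\[ F(\uM)\oplus L[W/C]\cong L[W]. \]
We have $\delta(L[W])=0$ and $\delta(L[W/C])>0$, so $\delta(F(\uM))<0$. Thus $F(\uM)$ is not a permutation module, and $\uM$ is not free.
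\end{proof}

\begin{theorem}\label{Thm:Necessity}
Let $\uR$ be a Henselian local model of $\uT$ at $\fp$. If every finitely generated projective $\uR$-module is free, then $\fp$ is extensible.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:pGroup}, $I$ is a $p$-group. By Proposition \ref{Prop:ISets} and Theorem \ref{Thm:Classification}, every $Z$-stable $I$-set is $S(F(\uM))$ for some $\uM\in\proj(\uR)$. By hypothesis $\uM\cong\uR\{X\}$ for some $G$-set $X$, and then $S(F(\uM))\cong X^D$.
\end{proof}

\subsection{Local Tambara functors}

Suppose that $A=\uT(G/G)$ is a local ring with maximal ideal $\fp$. Then $\uT$ is its own local model. Since $\uT(G/e)\neq0$, the kernel of $A\to\uT(G/e)$ is a proper ideal, so it is contained in $\fp$. The defect group is therefore trivial, and Theorems \ref{Thm:Sufficiency} and \ref{Thm:Necessity} take the following form.

\begin{corollary}\label{Cor:Local}
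Suppose that $\uT(G/G)$ is a local ring. If $I$ is a $p$-group and every $Z$-stable $I$-set is the restriction of a $G$-set, then every projective $\uT$-module is free. If $\uT(G/G)$ is Henselian and every finitely generated projective $\uT$-module is free, then both conditions hold.
\end{corollary}

\begin{remark}\label{Rmk:Chan}
Let $\uT$ be multiplicatively cohomological, with a unique maximal Tambara ideal. Then the kernel of $A\to\uT(G/e)$ consists of nilpotent elements, and the maximal ideals of $\uT(G/e)$ form a single $G$-orbit \cite[Sections 2 and 5]{Cha26}. By integrality, every maximal ideal of $A$ is contracted from one of these. So $A$ is local, and Corollary \ref{Cor:Local} applies.
\end{remark}

\begin{example}\label{Ex:Eisenstein}
The Henselian hypothesis cannot be dropped. Let $B=\mathbb Z_{(2)}[\omega]$, where $\omega$ is a primitive cube root of unity. Let a generator $g$ of $G=C_4$ act on $B$ by complex conjugation, and put $\uT=\FP(B)$. Then $A=\mathbb Z_{(2)}$, $L=\mathbb F_4$, $Z=G$, and $I=\langle g^2\rangle$. The $I$-set $I/e$ is not the restriction of a $G$-set.

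Nevertheless, every $\uM\in\proj(\uT)$ is free. Suppose that $S(F(\uM))$ has $m$ fixed points and $n$ free orbits. Let $X$ consist of $2m$ copies of $G/G$ and $n$ copies of $G/e$. By Theorem \ref{Thm:Classification} and Proposition \ref{Prop:ISets}, $\uM\oplus\uM\cong\uT\{X\}$. So the $(-1)$-eigenspace of $g^2$ on $\mathbb C\otimes_B\uM(G/e)$ has dimension $n$. On this space $g$ acts antilinearly with square $-1$, which forces $n$ to be even. Hence $\uM$ is free on $m$ copies of $G/G$ and $n/2$ copies of $G/e$.
\end{example}

\subsection{Tambara fields}

Let $\uk$ be a Tambara field. By Theorem \ref{Thm:Nakaoka}, a nonzero invariant element of $\uk(G/e)$ generates the unit ideal, so $\uk(G/e)^G$ is a field. This field is integral over its subring $\uk(G/G)$, which is therefore a field too. So $\uk$ is its own Henselian local model at the zero ideal, and the defect group is trivial.

The nilradical of $\uk(G/e)$ is $G$-invariant, so it vanishes. As restrictions are injective, every $\uk(X)$ is reduced. Theorem \ref{Thm:Fiber}(a) now shows that $\uJ=0$, so $\rho$ is an equivalence. By Proposition \ref{Prop:Transitive}, $\uk(G/e)$ is a product of fields permuted transitively by $G$, as is well known. The groups of Definition \ref{Def:Inertia} are those of the introduction.

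\begin{proposition}\label{Prop:Flat}
Every flat module over a Tambara field is projective.
\end{proposition}

\begin{proof}
By Proposition \ref{Prop:Iota}, $\uk\{\Omega\}$ is a finite sum of modules $\uP_a$ with local endomorphism rings. The Jacobson radical of $E_{\uk}$ consists of the matrices none of whose entries $\uP_a\to\uP_b$ is an isomorphism. The radical of $\End(F(\uk\{\Omega\}))$ has the same description in terms of the indecomposable modules $F(\uP_a)$. By Proposition \ref{Prop:Iota} again, the faithful functor $F$ embeds the first radical in the second. The second is nilpotent, since it is the radical of a finite-dimensional algebra. Now apply Theorem \ref{Thm:Semiperfect}(b).
\end{proof}

\begin{theorem}\label{Thm:Fields}
Let $\uk$ be a $G$-Tambara field of characteristic $p\geq0$, with decomposition group $Z$ and inertia group $I$. The following are equivalent:
\begin{enumerate}[(a)]
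\item Every finitely generated projective $\uk$-module is free.
\item Every flat $\uk$-module is free.
\item $I$ is a $p$-group, and every $Z$-stable $I$-set is the restriction of a $G$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
Projective modules are flat, so (b) implies (a). By Corollary \ref{Cor:Local}, (a) implies (c). By Corollary \ref{Cor:Local} and Proposition \ref{Prop:Flat}, (c) implies (b).
\end{proof}

Condition (c) has two useful group-theoretic consequences.

\begin{lemma}\label{Lem:Complement}
Let $I\trianglelefteq Z\leq G$.
\begin{enumerate}[(a)]
\item If every $Z$-stable $I$-set is the restriction of a $G$-set, then there is $K\leq G$ with $IK=G$ and $I\cap K=e$.
\item If $I$ is a retract of $G$, then every $I$-set is the restriction of a $G$-set.
\end{enumerate}
For abelian $G$, both properties are equivalent to $I$ being a direct factor of $G$.
\end{lemma}

\begin{proof}
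The $I$-set $I/e$ is $Z$-stable. A $G$-set which restricts to it is transitive, and the stabilizer $K$ of a point is as required in (a). For (b), let $G$ act through the retraction. If $G$ is abelian, the subgroup $K$ in (a) gives $G=I\times K$, and a direct factor is a retract.
\end{proof}

\begin{example}
Let $C_4$ act on $\mathbb F_4$ through the Galois group, and put $\uk=\FP(\mathbb F_4)$. Then $I=C_2$, and the free module $\uk\{C_4/e\}$ corresponds to two free $I$-orbits. It is therefore isomorphic to $\uM\oplus\uM$, where $\uM$ is a projective module which is not free.
\end{example}

\begin{theorem}\label{Thm:Elementary}
Let $G$ be a finite group and $p$ a prime. The following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is an elementary abelian $p$-group.
\item If $\uT$ is a $G$-Tambara functor with $p$ nilpotent in $\uT(G/G)$, then every finitely generated projective $\uT$-module is locally free.
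\item Every projective module over every $G$-Tambara field of characteristic $p$ is free.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $\fp$ be a prime of $\uT(G/G)$. Its residue field has characteristic $p$, and $I$ is a direct factor of the elementary abelian group $W=G/D$. So every $I$-set is the restriction of a $W$-set. Regarded as a $G$-set $X$, such a set satisfies $X^D=X$. Now (b) follows from Proposition \ref{Prop:ISets} and Corollary \ref{Cor:NearPrime}.

The top level of a Tambara field has only one prime, so (b) implies (c) by Theorem \ref{Thm:Fields}.

Assume (c). By Example \ref{Ex:AllOccur}, every subgroup of $G$ is the inertia group of a Tambara field of characteristic $p$. Taking $I=G$ in Theorem \ref{Thm:Fields} shows that $G$ is a $p$-group. Next take $I$ to be the Frattini subgroup. The subgroup $K$ of Lemma \ref{Lem:Complement}(a) generates $G$ together with $I$, so $K=G$. Hence $I=e$, and $G$ is elementary abelian.
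\end{proof}

\appendix

\section{A Table of Tambara Fields}\label{App:Table}

Table \ref{Table:Small} applies Theorem \ref{Thm:Fields} to several groups. Each row describes the Tambara fields with given inertia and decomposition groups, all of which exist by Example \ref{Ex:AllOccur}. The last column lists the characteristics in which every projective module is free. We omit the case $I=e$, where projective modules are free in all characteristics. The dihedral group of order $n$ is denoted $D_n$.

\begin{table}[h]
\caption{Freeness of projective modules over Tambara fields.}\label{Table:Small}
\[
\begin{array}{|c||c|c|c|}
\hline
G & I & Z & \text{characteristic}\\ \hline\hline
C_{p^2} & C_p & \text{any} & \text{none}\\
 & C_{p^2} & C_{p^2} & p\\ \hline
C_p\times C_p & \text{nontrivial} & \text{any} & p\\ \hline
D_6 & C_2 & C_2 & 2\\
 & C_3 & \text{any} & 3\\
 & D_6 & D_6 & \text{none}\\ \hline
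Q_8 & C_2\text{ or }C_4 & \text{any} & \text{none}\\
 & Q_8 & Q_8 & 2\\ \hline
D_8 & \text{central }C_2 & \text{any} & \text{none}\\
 & \text{noncentral }C_2 & \text{any} & 2\\
 & C_4 & \text{any} & 2\\
 & C_2\times C_2 & C_2\times C_2 & \text{none}\\
 & C_2\times C_2 & D_8 & 2\\
 & D_8 & D_8 & 2\\ \hline
\end{array}
\]
\end{table}

Most entries follow from Lemma \ref{Lem:Complement}. When $I$ is the rotation subgroup of a dihedral group, each orbit $I/P$ is the restriction of $G/\langle P,s\rangle$ for a reflection $s$.

The two rows with $G=D_8$ and $I=C_2\times C_2$ show that the decomposition group matters. Let $s\in I$ be a reflection. The $I$-set $I/\langle s\rangle$ is not the restriction of a $G$-set, because every subgroup of index two in $D_8$ contains the center. It is $Z$-stable when $Z=I$, but not when $Z=G$. In the latter case, $S_{\langle s\rangle}$ is the restriction of $G/\langle s\rangle$. The remaining sets $S_P$ are the restrictions of $G/\langle P,t\rangle$, where $t$ is a reflection outside $I$.

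\end{document}
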